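# Exact scaling exponents and an energy cascade in turbulent symmetric binary fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous scaling laws for the nonequilibrium steady states (NESS) of a randomly forced symmetric binary fluid (SBF) in three dimensions. For every stationary weak solution, uniformly in the viscosity and the diffusivity, we prove that the concentration has simple scaling with exponents $\zeta_p^\psi=p$, and not $p/3$. This holds for $p<4$ in the ensemble average and for $p\le 6$ in individual snapshots. The concentration gradient has $\zeta_p^b=p$ for $p\le2$, which rules out fluid-like multiscaling of this field as an asymptotic law. With hyperdissipation of order three or more, snapshots of both fields scale simply at all orders. We then show that this scaling coexists with a cascade. For hyperdissipation of sufficiently high order, large Schmidt number and fixed smooth forcing, every NESS carries an energy flux that is bounded below over a diverging range of wavenumbers. The flux comes from the phase mixing of waves on a concentration condensate, which the topology of the periodic box makes unavoidable.

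## I. Introduction

The power laws of equilibrium critical phenomena can be computed systematically, and in some models exactly. The power laws of turbulence are known mostly from experiment, simulation and phenomenology [1]. One measures the order-$p$ structure function of a field $a$ and writes it as $\mathcal S_p^a(r)\sim r^{\zeta_p^a}$. Scaling is *simple* if $\zeta_p^a$ is linear in $p$, as in Kolmogorov's 1941 theory (K41), where $\zeta_p^u=p/3$. Otherwise there is *multiscaling*. Exponents have been derived from the equations of motion only for special systems, such as the Kraichnan passive scalar [2] and the Burgers equation [3].

In a symmetric binary fluid the concentration $\psi$ acts back on the velocity $\mathbf u$ through its gradient $\mathbf b=\nabla\psi$ [4]. Simulations of a two-dimensional analogue [5] and one-loop calculations [6] indicated that $\psi$ scales simply. Ray and Basu [7] studied the three-dimensional problem by direct numerical simulation and with a shell model. Using extended self-similarity (ESS), they found $\zeta^\psi_p/\zeta^\psi_3\simeq p/3$ for $p\le6$, and fluid-like multiscaling for both $\mathbf u$ and $\mathbf b$. They interpreted the first result as K41 scaling.

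Later work has produced exact third-order relations for binary fluids [8]. These take a nonvanishing cascade rate as an input, and they do not determine the exponents. The rigorous four-fifths law for stationary Navier–Stokes flow in Ref. [9] is similarly conditional on a hypothesis of weak anomalous dissipation. For the SBF system we know of no proof of a scaling exponent or of a nonzero energy flux.

In this paper we prove both, with no closure and no assumption on the statistics. We establish the simple scaling of $\psi$ and find its absolute exponents, which ESS cannot detect. We show that the gradient does not follow the proposed multiscaling law. Finally, for hyperdissipative mixtures at large Schmidt number, we prove that there is an inertial range in which these laws hold.

## II. Model equations

In the periodic box $\mathbb T^3$ of side $2\pi$ we consider

$$
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla P-\nabla\psi\,\nabla^2\psi-\nu A\mathbf u+\mathbf f,\qquad \nabla\cdot\mathbf u=0, \tag{1}
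$$

$$
\partial_t\psi+\mathbf u\cdot\nabla\psi=-\eta A\psi+f_\psi . \tag{2}
$$

Here $A=(-\nabla^2)^h$, with $h$ a positive integer. The case $h=1$ is the model of Refs. [4, 7]. Larger $h$ describes hyperdissipation, a device also used in the simulations of Ref. [7].

The fields $\mathbf u$ and $\psi$ have zero spatial mean, and the volume is normalised to one. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, the latter antilinear in its first argument, and we set $\|a\|_m=\|(-\nabla^2)^{m/2}a\|$. The projector onto the space $H$ of mean-zero solenoidal fields is $\mathbb P$. The expectation is $\mathsf E$, and $\langle\cdot\rangle$ is the expectation of the spatial average.

The forces are independent, Gaussian, homogeneous and white in time. Thus $\mathbf f=\dot{\mathbf W}_u$ and $f_\psi=\dot W_\psi$, for Wiener processes whose covariances are even Fourier multipliers $D_u(\mathbf q)\mathbb P$ and $D_\psi(\mathbf q)$. The injection rates of $\psi^2/2$ and of the energy $(u^2+b^2)/2$ are

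$$
\epsilon_\psi=\tfrac12\sum_{\mathbf q}D_\psi>0,\qquad \epsilon=\sum_{\mathbf q}\big(D_u+\tfrac12q^2D_\psi\big)<\infty .
$$

By a NESS we mean a time-stationary martingale solution of Eqs. (1) and (2), with $(\mathbf u,\mathbf b)$ weakly continuous in $L^2$, that obeys the energy inequality

$$
\nu\,\mathsf E\|\mathbf u\|_h^2+\eta\,\mathsf E\|\psi\|_{h+1}^2\le\epsilon . \tag{3}
$$

The Galerkin construction of Flandoli and Gatarek [10], applied to the pair $(\mathbf u,\mathbf b)$, produces such solutions. Our results hold for all of them, so we need neither uniqueness nor global regularity. We shall use

$$
B=(\epsilon_\psi/\eta)^{1/2},\qquad k_*=(\epsilon/\epsilon_\psi)^{1/2}\ge1,\qquad \Psi=\psi/B .
$$

The wavenumber $k_*$ depends only on the forcing.

## III. Structure functions and scaling

For $a=\psi$ or $\mathbf b$, let $\sigma_p^a(r)$ be the average of $|a(\mathbf x+r\mathbf n)-a(\mathbf x)|^p$ over the position $\mathbf x$ and the unit vector $\mathbf n$, in one snapshot of the flow. The ensemble structure function is $\mathcal S_p^a(r)=\mathsf E\,\sigma_p^a(r)$.

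Ray and Basu expected $\mathbf b$ to multiscale by analogy with three-dimensional magnetohydrodynamics (MHD). However, the SBF equations also conserve $\psi^2$, which is positive and contains one derivative less than the energy. In this respect they resemble two-dimensional flow, where Fjørtoft's argument [11] drives the lower invariant to large scales. For white-noise forcing that argument takes the form of exact balance relations. Kuksin developed these for the two-dimensional Navier–Stokes equations [12], and Abe, Jeong, Pasqualotto and Sato used them for magnetic relaxation [13]. We start from relations of the same type.

We now state our results.

**Theorem 1.** *Consider any NESS, with arbitrary $\nu,\eta>0$. Let $a=\psi$ or $\mathbf b$, and let $0<r\le1$. The constants $C$ below depend only on $p$ and $h$.*

*(i) For the orders $p>0$ in the ensemble columns of Table I,*

$$
C^{-1}k_*^{-C}\le\frac{\mathcal S_p^a(r)}{(Br)^p}\le Ck_*^{C}. \tag{4}
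$$

*(ii) There is a random variable $Z\ge1$, with $\mathsf E Z^{2/(h+1)}\le3k_*^2$, such that for the orders in the snapshot columns, almost surely and for all $r$,*

$$
C^{-1}Z^{-C}\le\frac{\sigma_p^a(r)}{(Br)^p}\le CZ^{p}. \tag{5}
$$

*(iii) The rescaled increment $[\psi(\mathbf x+r\mathbf n)-\psi(\mathbf x)]/(Br)$ differs from $\mathbf n\cdot\mathbf b(\mathbf x)/B$ by at most $k_*r/\sqrt{20}$ in root mean square. For $h=1$,*

$$
1-\frac{(k_*r)^2}{20}\le\frac{3\eta\,\mathcal S_2^\psi(r)}{\epsilon_\psi r^2}\le1 . \tag{6}
$$

| | $\psi$, ensemble | $\psi$, snapshot | $\mathbf b$, ensemble | $\mathbf b$, snapshot |
|---|---|---|---|---|
| $h=1$ | $p<4$ | $p\le6$ | $p\le2$ | $p\le2$ |
| $h=2$ | $p<18/5$ | all $p$ | $p<18/7$ | $p\le6$ |
| $h\ge3$ | $p<(4h+10)/5$ | all $p$ | $p<(4h+10)/7$ | all $p$ |

**Table I.** Orders for which we prove $\zeta_p=p$.

Theorem 1 accounts for the ratios $\zeta_p^\psi/\zeta_3^\psi=p/3$ of Ref. [7]. Part (iii) also gives the collapse of the rescaled distributions of concentration increments seen there. The absolute exponents, however, are three times the K41 values.

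For the gradient, the theorem gives $\zeta_2^b=2$ and $\zeta_1^b/\zeta_2^b=1/2$. Fluid-like multiscaling would give about $0.7$ and $0.53$.

The power-law forcing of Ref. [7] has $D_u\propto q^{-3}$ and $D_\psi\propto q^{-5}$ up to a cutoff $q_{\max}$, so that $k_*^2\propto\ln q_{\max}$. By Eq. (4), a range with an apparent exponent $\zeta_2^b<2$ can then extend only over a scale ratio that is a power of $\ln q_{\max}$. A short range of this kind, as in the simulations, is not excluded. Nor is a rough but subleading part of $\mathbf b$, which could show in its spectrum.

A laminar state could also have $\zeta_p=p$, so it matters whether there is a cascade. Let the flux $\Pi(k)$ be the mean power injected into the modes $q\le k$ minus the mean power dissipated in them. Put

$$
k_d=(\nu\sqrt\eta)^{-1/(2h+1)} .
$$

**Theorem 2.** *There is an absolute constant $h_0$ with the following property. Fix $h\ge h_0$, and fix a forcing such that $D_u$ and $D_\psi$ decay faster than any power and $D_u(\mathbf q)>0$ for all $\mathbf q\neq0$. Then there is a constant $C$ such that every NESS with $\eta^{1/8}\le\nu\le1$ satisfies*

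$$
\sum_{k/C\le q\le Ck}\mathsf E|\mathbf u_{\mathbf q}|^2\ \ge\ \frac{\sqrt\eta\,k}{C}
\qquad\text{and}\qquad \Pi(k)\ge\frac1C \tag{7}
$$

*for all $C\le k\le k_d/C$.*

The viscosity may be fixed, or may vanish together with $\eta$. The range in the first bound is optimal. Indeed, Eq. (3) bounds the kinetic energy above wavenumber $k$ by $\epsilon/(\nu k^{2h})$, which equals $\epsilon\sqrt\eta\,k$ at $k=k_d$. As $\eta\to0$, the wavenumber $k_d$ becomes much larger than the K41 cutoff $\nu^{-3/(6h-2)}$. The cascade is therefore not of Kolmogorov type.

### A. Balance laws for the SBF mixture

In this subsection we prove Theorem 1. In the time $\tau=\eta t$,

$$
d\Psi=-(\eta^{-1}\mathbf u\cdot\nabla\Psi+A\Psi)\,d\tau+dW .
$$

The covariance $Q=D_\psi/\epsilon_\psi$ of $W$ has trace 2. Its norm is at most 1, because $D_\psi$ is even. By Eq. (3),

$$
\mathsf E\|\Psi\|_{h+1}^2\le k_*^2 . \tag{8}
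$$

Since $H^1\subset L^6$, the advection term is locally integrable in time with values in $L^2$. Hence Itô's formula applies to $X=\|\Psi\|^2$, and the advection term drops out of it. For bounded $\varphi$ with bounded derivative, stationarity gives

$$
\mathsf E\big[\varphi(X)\|\Psi\|_h^2\big]=\mathsf E\big[\varphi(X)+\varphi'(X)(\Psi,Q\Psi)\big],\qquad 0\le(\Psi,Q\Psi)\le X. \tag{9}
$$

We make three choices of $\varphi$.

1. The choice $\varphi=1$ gives $\mathsf E\|\Psi\|_h^2=1$.
2. Take $\varphi=[X/(1+\vartheta X)]^n$, for which $X\varphi'\le n\varphi$. Using $\|\Psi\|_h^2\ge X$ and letting $\vartheta\to0$, we find $\mathsf EX^{n+1}\le(n+1)\mathsf EX^n$.
3. Take $\varphi=(X+\vartheta)^{-\theta}$ with $\theta=1/(h+1)$. The right side of Eq. (9) is at least $(1-\theta)\mathsf E\varphi$. By the interpolation inequality $\|\Psi\|_h^2\le X^\theta\|\Psi\|_{h+1}^{2(1-\theta)}$, the left side is at most $k_*^2$.

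Therefore

$$
\mathsf E\|\Psi\|_h^2=1,\qquad \mathsf EX^n\le n!,\qquad \mathsf EX^{-1/(h+1)}\le2k_*^2 . \tag{10}
$$

*Snapshots.* Put $Z=\max(\|\Psi\|_{h+1},1/\|\Psi\|)$. Equations (8) and (10) give the stated moment bound for $Z$. Let $F=a/B$, and let $\sigma_p$ denote its snapshot structure function. For $p\ge1$,

$$
\sigma_p(r)\le r^p\|\nabla F\|_{L^p}^p . \tag{11}
$$

The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ now give the upper bound in Eq. (5). Jensen's inequality extends it to $p<1$.

For the lower bound we use

$$
\sigma_2(r)=2\sum_{\mathbf q}|F_{\mathbf q}|^2\Big(1-\frac{\sin qr}{qr}\Big). \tag{12}
$$

For $1\le R\le2$ this gives $\sigma_2(R)\ge Z^{-2}/C$. Also $\sigma_3(R)\le8\|F\|_{L^3}^3\le CZ^3$. Hence $\sigma_1(R)\ge\sigma_2(R)^2/\sigma_3(R)\ge Z^{-7}/C$.

Given $r\le1$, choose an integer $n$ with $1\le nr\le2$. The triangle inequality yields

$$
\sigma_1(r)\ge\sigma_1(nr)/n\ge rZ^{-7}/C .
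$$

For $p>1$ we use $\sigma_p\ge\sigma_1^p$. For $p<1$ we use Hölder's inequality $\sigma_1^{2-p}\le\sigma_p\sigma_2^{1-p}$ together with $\sigma_2\le r^2Z^2$. This proves (ii), and its lower bound holds for every $p>0$.

*Ensemble averages.* With probability at least $1/2$ we have $Z\le(6k_*^2)^{(h+1)/2}$. This gives the lower bound in Eq. (4).

By Eq. (11) and Jensen's inequality, the upper bound follows once we bound $\langle|\nabla^j\Psi|^p\rangle$ for the relevant $p\ge2$. Here $j=1$ for $\psi$ and $j=2$ for $\mathbf b$. The case $p=2$ is Eq. (8). For $p>2$, Sobolev's inequality and interpolation give

$$
\|\nabla^j\Psi\|_{L^p}\le C\|\Psi\|^{1-\theta}\|\Psi\|_{h+1}^{\theta},\qquad \theta=\frac{j+3/2-3/p}{h+1}.
$$

By Eqs. (8) and (10), the $p$th moment is bounded by a power of $k_*$ when $p\theta<2$. This condition is $p<(4h+10)/(2j+3)$, which covers the rows $h\ge2$.

For $h=1$ we use the conservation by advection of all functions of $\psi$. The noise has variance rate 2 at every point, so Itô's formula gives

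$$
\langle\varphi(\Psi)|\nabla\Psi|^2\rangle=\langle\varphi(\Psi)\rangle
$$

for bounded continuous $\varphi$. Let $m_n=\langle\Psi^{2n}\rangle$. By monotone convergence, $\mathsf E\|\nabla|\Psi|^n\|^2=n^2m_{n-1}$. The set where $|\Psi|>4\sqrt X$ has volume at most $1/16$, so

$$
\int|\Psi|^n\le4^nX^{n/2}+\tfrac14\big\||\Psi|^n\big\| .
$$

Apply the Poincaré inequality to $|\Psi|^n$ in each snapshot, where $\Psi\in H^2$ is bounded, and then average. The result is

$$
\tfrac78m_n\le n^2m_{n-1}+2\cdot16^n\,n! .
$$

Every $m_n$ is thus bounded by a constant depending only on $n$.

For $2<p<4$, integration by parts and Hölder's inequality give

$$
\|\partial_i\Psi\|_{L^p}^2\le(p-1)\|\Psi\|_{L^{p_1}}\|\partial_i^2\Psi\|,\qquad \frac1{p_1}=\frac2p-\frac12 .
$$

Raising this to the power $p/2$ and applying Hölder's inequality to the expectation, we obtain $\langle|\nabla\Psi|^p\rangle\le Ck_*^{p/2}$. This completes (i).

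*Increments.* The first statement in (iii) follows mode by mode from $|e^{iy}-1-iy|\le y^2/2$, from the angular average $q^4/5$ of $(\mathbf q\cdot\mathbf n)^4$, and from Eq. (8). For Eq. (6), insert

$$
\frac{y^2}6-\frac{y^4}{120}\le1-\frac{\sin y}y\le\frac{y^2}6
$$

into Eq. (12), and use $\mathsf E\|\Psi\|_1^2=1$ and Eq. (8). ∎

### B. Waves on the condensate

By Eqs. (8) and (10), $\psi$ contains a large-scale condensate of amplitude $B$, which diverges as $\eta\to0$. Such a field supports fast waves, as a magnetic field supports Alfvén waves [4]. Waves on neighbouring level surfaces drift out of phase and develop small scales.

This mechanism is familiar in MHD [14]. Its rigorous counterpart for a scalar in a *prescribed* flow with continuous spectrum is in Refs. [15]. Here the condensate is random and unknown, and it could be unstable. We must therefore show that every nonconstant field produces phase mixing, in a way that survives perturbation.

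In this subsection $\Psi$ is a fixed function of class $C^M$, where $M$ is a large absolute constant. Away from its critical points we define

$$
N=|\nabla\Psi|,\qquad \mathbf Y=\nabla\Psi/N^2,\qquad \kappa=\nabla\cdot\mathbf Y,\qquad \nabla_\parallel g=\nabla g-(Yg)\nabla\Psi,
$$

where $Yg=\mathbf Y\cdot\nabla g$. A *layer* is a family of closed connected regular level surfaces $\Sigma_c\subset\{\Psi=c\}$, for $c$ in an open interval, that are carried into one another by the flow of $\mathbf Y$. The operator

$$
\mathcal H_c=-N^2\,\nabla\cdot\nabla_\parallel
$$

involves only derivatives along $\Sigma_c$. It is elliptic and self-adjoint on $L^2(\Sigma_c,N^{-3}dS)$, with quadratic form $\int|\nabla_\parallel g|^2N^{-1}dS$. Its eigenvalues are $0=\lambda_0<\lambda_1(c)\le\lambda_2(c)\le\cdots$.

**Lemma 1.** *Every nonconstant $\Psi$ on $\mathbb T^3$ has a layer on which some $\lambda_j(c)$ is not constant.*

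*Proof.* By Sard's theorem a layer exists. Take a maximal one, with $c_-<c<c_+$, and suppose that all the $\lambda_j$ are constant. By Weyl's law, the number of eigenvalues below $\lambda$ is asymptotic to $\lambda\mathcal A/4\pi$, where $\mathcal A=\int_{\Sigma_c}N^{-2}dS$. So $\mathcal A$ is independent of $c$.

Around each $\mathbf x\in\Sigma_c$ draw the ball of radius $\theta N(\mathbf x)$. Choose $\theta$ so small that, on the concentric ball of triple radius, $\nabla\Psi$ differs from $\nabla\Psi(\mathbf x)$ by less than $N(\mathbf x)/10$. The surface crosses each ball as a graph, which contributes at least a fixed multiple of $\theta^2$ to $\mathcal A$. A maximal disjoint family of these balls therefore has a bounded number of members.

Two balls that meet have radii within a factor $11/9$, so the tripled members of the family cover $\Sigma_c$. Since $\Sigma_c$ is connected, it follows that

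$$
\operatorname{diam}\Sigma_c\le C\min_{\Sigma_c}N,
$$

with $C$ independent of $c$. This minimum tends to zero as $c\to c_\pm$, since otherwise the flow of $\mathbf Y$ would extend the layer. Thus the surfaces become arbitrarily small at both ends.

Let $U$ be the union of the $\Sigma_c$ over a closed interval reaching nearly to $c_-$ and $c_+$. It contains a fixed open set, and its boundary lies in two tiny balls. The complement of these balls is connected, meets $U$ and avoids the boundary of $U$. Hence it lies in $U$, and $U$ contains a loop that winds around the torus. But the flow of $\mathbf Y$ retracts $U$ onto one of its end surfaces, so every loop in $U$ is contractible in $\mathbb T^3$. This is a contradiction. ∎

Linearising the ideal equations about $\Psi$ gives the wave equation $\mathbf v_{ss}+L\mathbf v=0$, where

$$
L\mathbf v=G(\mathbf v\cdot\nabla\Psi),\qquad G\phi=\mathbb P\big(\phi\,\nabla\nabla^2\Psi-\nabla\Psi\,\nabla^2\phi\big).
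$$

We measure the departure of $\Psi$ from mechanical equilibrium by

$$
\mu=\|\nabla\Psi\times\nabla\nabla^2\Psi\|_{L^\infty}.
$$

For complex $\mathbf v\in H$ we have

$$
(\mathbf v,L\mathbf v)=\|\nabla(\mathbf v\cdot\nabla\Psi)\|^2+(\mathbf v\cdot\nabla\nabla^2\Psi,\ \mathbf v\cdot\nabla\Psi).
$$

It follows that

$$
|\operatorname{Im}(\mathbf v,L\mathbf v)|\le\mu\|\mathbf v\|^2. \tag{13}
$$

**Lemma 2.** *Let $\Psi_*$ be nonconstant. There are a $C^M$ neighbourhood $\mathcal U$ of $\Psi_*$ and constants $\omega_0,C_1>0$ with the following property. For each $\Psi\in\mathcal U$ there is a complex field $\mathbf v(s)\in H$, defined for $s\ge C_1$, such that:*

*(a) $1\le\|\mathbf v\|\le2$ and $\|\mathbf v_s-i\omega_0\mathbf v\|\le\omega_0/100$;*

*(b) $\|\mathbf v_{ss}+L\mathbf v\|\le C_1(s^{-2}+\mu)$;*

*(c) the parts of $\mathbf v$, $\mathbf v_s$ and $\mathbf v_{ss}$ outside the band $s/C_1\le q\le C_1s$ have $H^2$ norm at most $C_1s^{-2}$.*

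*Proof.* We call a function smooth if a fixed finite number of its derivatives are bounded uniformly over $\mathcal U$. The sign $\simeq$ denotes equality up to an error that is $O(s^{-n})$, together with a fixed finite number of its derivatives in $s$ and $\mathbf x$, for a large fixed $n$. Only finitely many differentiations occur, and none involves $h$. This is what determines $M$.

*Step 1: the frequencies.* Take the layer of $\Psi_*$ given by Lemma 1. By the min-max principle the eigenvalues are locally Lipschitz in $c$. For almost every $c$, they are therefore all differentiable, and equal eigenvalues have equal derivatives. Choose such a point $c_0$ at which some $\lambda_j'\ne0$, and put $\omega_0^2=\lambda_j(c_0)>0$.

For $(c,\Psi)$ near $(c_0,\Psi_*)$, the implicit function theorem identifies the level surfaces with one fixed surface. The Riesz projection [16] onto the eigenvalues near $\omega_0^2$ then provides a smooth real frame $g_1,\dots,g_J$, orthonormal on each surface. In this frame $\mathcal H_c$ is a matrix $\Omega(c)^2$, with $\Omega$ smooth, symmetric and positive.

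At $(c_0,\Psi_*)$ all the eigenvalues of this matrix have the same nonzero derivative, so $\Omega'$ is a nonzero multiple of the identity there. Shrink $\mathcal U$ and the interval of $c$ so that $\Omega'$ is uniformly definite and $\|\Omega-\omega_0\|\le\omega_0/200$.

Take a nonzero smooth vector $\alpha_0(c)$ supported in this interval, and set

$$
\alpha(s,c)=e^{is\Omega(c)}\alpha_0(c),\qquad g=\sum_{l=1}^J\alpha_l(s,\Psi(\mathbf x))\,g_l(\mathbf x).
$$

Then

$$
g_{ss}=N^2\,\nabla\cdot\nabla_\parallel g. \tag{14}
$$

By the coarea formula, $\|\nabla_\parallel g\|^2$ is a fixed multiple of $\int|\Omega\alpha|^2dc$, which is independent of $s$. We normalise $\|\nabla_\parallel g\|=3/2$.

*Step 2: growth of the wavenumber.* We claim that the Fourier transform of $\alpha(s,\cdot)$ at $\xi$ is $O(\Lambda^{-n})$, where $\Lambda=s+|\xi|$, outside a band $s/C\le|\xi|\le Cs$. This transform is $\int e^{i\Lambda\Phi}\alpha_0\,dc$, with $\Phi=(s\Omega-\xi c)/\Lambda$. Outside the band the matrix $\Phi'$ is uniformly definite, say $\Phi'\ge2\theta>0$.

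We use almost analytic extension [17]. Extend $\Phi$ and $\alpha_0$ to $c+iy$ by their Taylor polynomials of degree $n$, whose $\bar\partial$ derivatives are $O(y^n)$. For $0\le y\le y_0$, with $y_0$ small, the imaginary part of the extended matrix $\Phi$ is at least $\theta y$. Hence $\|e^{it\Phi}\|\le e^{-\theta ty}$ for $t\ge0$. Duhamel's formula then gives

$$
\bar\partial(e^{i\Lambda\Phi}\alpha_0)=O(\Lambda y^ne^{-\theta\Lambda y}),
$$

and Stokes' theorem on the strip proves the claim. If $\Phi'$ is negative we use $y\le0$. The $s$ derivatives of $\alpha$ have the same form and obey the same bound.

Let $\mathcal P_d$ be the class of finite sums of terms $\beta(s,\Psi(\mathbf x))\,a(\mathbf x)$ with the following properties. The amplitude $a$ is smooth and compactly supported in the layer. The transform of $\beta(s,\cdot)$ is supported in a band $s/C\le|\xi|\le Cs$. Finally, $\beta$ and its $s$ derivatives are $O(s^d)$ in $L^2(\mathbb R)$. By the claim, $g\simeq$ an element of $\mathcal P_0$. We need three facts about these classes.

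- Elements of $\mathcal P_d$ are $O(s^d)$ in $L^2$. The class is preserved by $\partial_s$, by tangential derivatives and by smooth multipliers.
- For $F\in\mathcal P_d$, the equation $(Y+\kappa)\chi\simeq F$ has a solution $\chi\in\mathcal P_{d-1}$. Indeed, $(Y+\kappa)[(\partial_c^{-1}\beta)a]=\beta a+(\partial_c^{-1}\beta)(Y+\kappa)a$, and one iterates on the last term. The same holds with $\kappa$ replaced by zero.
- Elements of $\mathcal P_d$ have Fourier coefficients $O(s^{d+1/2}(s+q)^{-n})$ outside a band $s/C'\le q\le C's$. There the phase $\xi\Psi-\mathbf q\cdot\mathbf x$ has gradient at least a constant times $s+q$, and one integrates by parts.

*Step 3: the velocity field.* Choose $\chi\in\mathcal P_{-1}$ with

$$
(Y+\kappa)\chi\simeq-g_{ss}/N^2, \tag{15}
$$

and put $\mathbf v=\nabla_\parallel g+\chi\mathbf Y$. Then $\mathbf v\cdot\nabla\Psi=\chi$, and Eq. (14) gives $\nabla\cdot\mathbf v\simeq0$. The mean of $\mathbf v$ is negligible by the third fact. So $\mathbb P\mathbf v\simeq\mathbf v$, and we may replace $\mathbf v$ by $\mathbb P\mathbf v$ at the end. Properties (a) and (c) now follow for large $s$.

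To prove (b), we use the identity

$$
\nabla^2\chi=\nabla\cdot\nabla_\parallel\chi+Y(N^2Y\chi)+\kappa N^2Y\chi .
$$

Together with Eq. (15), it gives

$$
-Yg_{ss}\simeq\nabla^2\chi-\nabla\cdot\nabla_\parallel\chi+\chi\,Y(N^2\kappa).
$$

Since $\mathbf v_{ss}=\nabla g_{ss}-(Yg_{ss})\nabla\Psi+\chi_{ss}\mathbf Y$, the terms containing $\nabla^2\chi$ cancel in the wave equation:

$$
\mathbf v_{ss}-\nabla\Psi\,\nabla^2\chi+\chi\nabla\nabla^2\Psi\simeq\nabla g_{ss}+\rho\nabla\Psi+\chi\nabla_\parallel\nabla^2\Psi,
$$

$$
\rho=N^{-2}\chi_{ss}-\nabla\cdot\nabla_\parallel\chi+\chi\,Y(N^2\kappa+\nabla^2\Psi)\ \in\ \mathcal P_{-1}.
$$

Choose $\rho_1\in\mathcal P_{-2}$ with $Y\rho_1\simeq\rho$. Then $\rho\nabla\Psi\simeq\nabla\rho_1-\nabla_\parallel\rho_1$. The projector $\mathbb P$ removes the gradients. What remains is $\nabla_\parallel\rho_1=O(s^{-2})$ and $\chi\nabla_\parallel\nabla^2\Psi=O(\mu)$. This proves (b). ∎

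We next turn this approximate wave into a bound on the exact response of the viscous problem. The idea of comparing the two by means of an integrable error is that of Cook's method in scattering theory [18]. We work with frequencies, so that no stability assumption on $L$ is needed. For $\tilde\nu>0$, define

$$
\mathcal R(z)=(L-z^2+iz\tilde\nu A)^{-1},\qquad z=\omega-i\gamma,\qquad
|\mathbf w|_*^2=\gamma\|\mathbf w\|^2+\tilde\nu\|\mathbf w\|_h^2 .
$$

For $\omega>0$ and $\omega\gamma>\mu$, Eq. (13) gives

$$
\operatorname{Im}\big(\mathbf w,(L-z^2+iz\tilde\nu A)\mathbf w\big)\ge\omega|\mathbf w|_*^2 . \tag{16}
$$

By the Lax–Milgram theorem, $\mathcal R:H^{-h}\to H^h$ exists and is analytic in this region, and

$$
|\mathcal R\mathbf F|_*\le\omega^{-1}\min\big(\gamma^{-1/2}\|\mathbf F\|,\ \tilde\nu^{-1/2}\|\mathbf F\|_{-h}\big). \tag{17}
$$

Let $I=[\omega_0/2,3\omega_0/2]$. If $\gamma\le1/2$, $\mu<\omega_0\gamma/4$ and $\mathbf F$ is independent of $\omega$, we also have

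$$
\int_I|\mathcal R(\omega-i\gamma)\mathbf F|_*^2\,d\omega\le C\|\mathbf F\|^2 . \tag{18}
$$

To see this, note that $\operatorname{Im}(\mathcal R\mathbf F,\mathbf F)$ is harmonic in the quadrant $\operatorname{Re}z\ge\omega_0/4$, $\operatorname{Im}z\le-\gamma$. By Eq. (16) it is at least $\omega|\mathcal R\mathbf F|_*^2$ there, and at $z=\omega_0-i$ it is at most $\|\mathbf F\|^2/\omega_0$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. The Poisson kernel at $\omega_0-i$ is bounded below on $I-i\gamma$, so Eq. (18) follows.

**Lemma 3.** *There is a constant $C_2$ with the following property. Let $\Psi\in\mathcal U$, $C_2\le k\le\tilde\nu^{-1/(2h+1)}/C_2$ and $\mu\le k^{-2}$. Let $P_k$ project onto the band $k/C_2\le q\le C_2k$. Then*

$$
\sum_{\mathbf e}\int_I\|P_k\mathcal R(\omega-i/k)\,\mathbf e\|^2\,d\omega\ge\frac k{C_2}, \tag{19}
$$

*where $\mathbf e$ runs over the real orthonormal Fourier modes of $H$ with $q\le C_2$.*

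*Proof.* Put $\gamma=1/k$ and $[\![\cdot]\!]^2=\gamma\int_I\|\cdot\|^2d\omega$. We first fix large numbers $s_0$ and $\ell$, and then choose $C_2$.

For $0\le s\le\ell k$, let $\mathbf w(s)$ be the part of $\mathbf v(s_0+s)$ with $q\le K=C_1(s_0+\ell k)$. By Lemma 2, $\mathbf w_{ss}+L\mathbf w=\mathbf E$, where

$$
\int_0^{\ell k}\|\mathbf E\|\,ds\le C(1/s_0+\ell/k).
$$

Let a hat denote $\int_0^{\ell k}e^{-izs}(\cdot)\,ds$. Integration by parts gives

$$
\hat{\mathbf w}=\mathcal R\Big[(\mathbf w_s+iz\mathbf w)(0)-e^{-iz\ell k}(\mathbf w_s+iz\mathbf w)(\ell k)+\hat{\mathbf E}+iz\tilde\nu A\hat{\mathbf w}\Big].
$$

Let $\mathbf F(z)$ be the part of $(\mathbf w_s+iz\mathbf w)(0)$ with $q\le C_1s_0$. It is bounded for $\omega\in I$, and the omitted part is $O(s_0^{-2})$. We estimate the last term above by Eq. (17) and Plancherel's theorem, and the other errors by Eq. (18) and Minkowski's inequality:

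$$
[\![\hat{\mathbf w}-\mathcal R\mathbf F]\!]\le C\Big[\frac1{s_0}+e^{-\ell}+\frac\ell k+(\tilde\nu K^{2h}k)^{1/2}\Big].
$$

The constant here does not depend on $s_0$ or $\ell$. The right side is below $1/4$ once $s_0$ and $\ell$, and then $C_2$, are large.

For $k\le s\le2k$, Lemma 2 gives $\|P_k\mathbf w\|\ge1-O(k^{-2})$. Hence

$$
\gamma\int_{\mathbb R}\|P_k\hat{\mathbf w}\|^2d\omega\ge\pi(e^{-2}-e^{-4})-O(k^{-2})>\tfrac13 .
$$

Moreover, $i(z-\omega_0)\hat{\mathbf w}$ is the transform of $\mathbf w_s-i\omega_0\mathbf w$ plus bounded end terms. By property (a),

$$
\Big(\gamma\int_{\mathbb R\setminus I}\|\hat{\mathbf w}\|^2d\omega\Big)^{1/2}\le\frac{\sqrt\pi}{50}+O(k^{-1/2}).
$$

Thus $[\![P_k\hat{\mathbf w}]\!]\ge1/2$, and so $[\![P_k\mathcal R\mathbf F]\!]\ge1/4$. Expanding $\mathbf F$ in the modes $\mathbf e$ and using the Cauchy–Schwarz inequality gives Eq. (19). ∎

### C. Results for the energy flux

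We now prove Theorem 2. Suppose that the first bound in Eq. (7) fails for arbitrarily large $C$. We then have a sequence of NESS and of wavenumbers $k$ with $k\to\infty$ and $k/k_d\to0$, and hence with $\eta\to0$. To reach a contradiction, it is enough to prove the bound with a fixed constant along a subsequence.

*The condensate.* Take $h>M+1$, and write $\Psi_0=\Psi(0)$. By Eq. (8), the laws of $\Psi_0$ are tight in $C^M$. Pass to a convergent subsequence. By Eq. (10), the limit law gives no weight to the zero field, so its support contains a nonconstant $\Psi_*$. For the neighbourhood $\mathcal U$ of Lemma 2, there is then a $p_0>0$ such that, far enough along the subsequence,

$$
\operatorname{Prob}(\Psi_0\in\mathcal U)\ge p_0 . \tag{20}
$$

From now on $G$, $L$, $\mathcal R$ and $\mu$ refer to $\Psi_0$.

*The fast time.* Set

$$
\delta=1/B,\qquad s=t/\delta,\qquad \tilde\nu=\nu\delta,\qquad \phi(s)=\psi(s)-\psi(0).
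$$

Then $\Psi=\Psi_0+\delta\phi$. With Wiener processes in the time $s$, Eqs. (1) and (2) become exactly

$$
d\mathbf u=\big[\mathbf F_0+G\phi-\tilde\nu A\mathbf u+\mathbf E_1\big]ds+\sqrt\delta\,d\mathbf W_u, \tag{21}
$$

$$
d\phi=-\big[\mathbf u\cdot\nabla\Psi+\eta A\Psi\big]ds+\sqrt\delta\,dW_\psi, \tag{22}
$$

where

$$
\mathbf F_0=-\delta^{-1}\mathbb P(\nabla\Psi_0\nabla^2\Psi_0),\qquad
\mathbf E_1=-\delta\,\mathbb P\big[(\mathbf u\cdot\nabla)\mathbf u+\nabla\phi\,\nabla^2\phi\big].
$$

We follow the solution for $0\le s\le s_*=\delta^{-1/h}$. All time norms refer to this interval. The hypotheses give

$$
\nu\ge\delta^{1/4}/C,\qquad \tilde\nu\ge\delta^{5/4}/C,\qquad k\le C\delta^{-5/(8h)} .
$$

In particular, $e^{-s_*/k}$ is smaller than any power of $\delta$.

We write $V\prec\delta^a$ if $V\le\delta^{a-C_0/h}$ with probability tending to one, where $C_0$ is an absolute constant. Thus $k\prec1$ and $s_*\prec1$. By stationarity, Eq. (3) and Markov's inequality,

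$$
\|\mathbf u\|_{L^2H^h}\prec\delta^{-1/8},\qquad \|\Psi\|_{L^2H^{h+1}}\prec1 .
$$

The same bounds hold for the spatial norms at any one fixed time.

*The errors.* Split each field into parts, marked $<$ and $>$, below and above the wavenumber $k_1=\delta^{-5/(4h)}$. Since $\phi=(\Psi-\Psi_0)/\delta$, we have

$$
\|\phi^>\|_{L^2H^3}\prec\delta^{-1}k_1^{-h}=\delta^{1/4},\qquad
\|\phi^>\|_{L^2H^{2-h}}\prec\delta^{-1}k_1^{-2h}=\delta^{3/2}.
$$

Similarly, $\|\eta A\Psi^<\|_{L^2H^3}\prec\delta^2k_1^h=\delta^{3/4}$. Integrating the low modes of Eq. (22) gives $\sup_s\|\phi^<\|_3\prec\delta^{-1/8}$. Hence $\|\phi\|_{L^2H^3}\prec\delta^{-1/8}$.

The low modes obey

$$
d\phi^<=\big[-\mathbf u\cdot\nabla\Psi_0+E_2\big]ds+\sqrt\delta\,dW_\psi^<, \tag{23}
$$

$$
E_2=(\mathbf u\cdot\nabla\Psi_0)^>-\delta(\mathbf u\cdot\nabla\phi)^<-\eta A\Psi^< .
$$

In $L^1H^2$, the three terms of $E_2$ are $\prec\delta^{9/8}$, $\delta^{3/4}$ and $\delta^{3/4}$, respectively.

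We can also write $G\phi=-\mathbb P\nabla\cdot(\nabla\Psi_0\otimes\nabla\phi+\nabla\phi\otimes\nabla\Psi_0)$. Since $H^{h-1}$ is an algebra, duality gives $\|G\phi\|_{-h}\le C\|\Psi_0\|_h\|\phi\|_{2-h}$. Collecting these estimates,

$$
\|\mathbf E_1\|_{L^1L^2}+\|GE_2\|_{L^1L^2}\prec\delta^{3/4},\qquad
\tilde\nu^{-1/2}\|G\phi^>\|_{L^1H^{-h}}\prec\delta^{7/8}. \tag{24}
$$

The condensate is also close to equilibrium. Integrating Eq. (21) over $0\le s\le1$ gives $\|\delta\mathbf F_0\|_{-h}\prec\delta^{7/8}$. By its definition, $\|\delta\mathbf F_0\|_{h-1}\prec1$. Interpolating between these, we find

$$
\mu=\|\nabla\times\delta\mathbf F_0\|_{L^\infty}\le C\|\delta\mathbf F_0\|_3\prec\delta^{7/16}.
$$

For large $h$, the event $\mathcal E=\{\Psi_0\in\mathcal U,\ \mu\le k^{-2}\}$ therefore has probability at least $p_0/2$, by Eq. (20). This event is determined at time zero, and Lemma 3 applies on it.

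*The response to the noise.* Let a hat now denote $\int_0^{s_*}e^{-izs}(\cdot)\,ds$, with $z=\omega-i/k$ and $\omega\in I$. Transform Eqs. (21) and (23), and eliminate $\hat\phi^<$. On $\mathcal E$ this gives $\hat{\mathbf u}=\mathbf U+\mathbf U'$, where

$$
\mathbf U=\mathcal R\Big[iz\big(\mathbf u(0)+\hat{\mathbf F}_0\big)+\sqrt\delta\int_0^{s_*}e^{-izs}\big(iz\,d\mathbf W_u+G\,dW_\psi^<\big)\Big],
$$

$$
\mathbf U'=\mathcal R\Big[iz\big(\hat{\mathbf E}_1+G\hat\phi^>\big)+G\hat E_2-e^{-izs_*}\big(iz\,\mathbf u+G\phi^<\big)(s_*)\Big].
$$

By Eqs. (17) and (24), $\|\mathbf U'\|_{L^2(I;H)}\prec\delta^{3/4}$ on $\mathcal E$. We fix $h_0$ so large that this is $o(\sqrt\delta)$.

Given the past up to time zero, $P_k\mathbf U$ is a Gaussian vector in $L^2(I;H)$. Its mean square is at least the variance contributed by $\mathbf W_u$ alone. By Itô's isometry and Lemma 3, this variance is at least

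$$
\delta\,\frac k2\big(1-e^{-2s_*/k}\big)\sum_{\mathbf e}D_u(\mathbf e)\int_I|z|^2\|P_k\mathcal R\mathbf e\|^2d\omega\ \ge\ \frac{\delta k^2}{C}.
$$

Here we used $D_u>0$ on the finitely many modes in Lemma 3.

Any Gaussian vector $V$, centred or not, satisfies $\mathsf E\|V\|^4\le3(\mathsf E\|V\|^2)^2$. By the Paley–Zygmund inequality, $\|V\|^2$ is at least half its mean with probability at least $1/12$. Since $\mathbf U'$ is negligible, we conclude that

$$
\int_I\|P_k\hat{\mathbf u}\|^2d\omega\ge\frac{\delta k^2}{C}
$$

with probability at least $p_0/24-o(1)$.

On the other hand, Plancherel's theorem and stationarity give

$$
\mathsf E\int_I\|P_k\hat{\mathbf u}\|^2d\omega\le2\pi\,\mathsf E\|P_k\mathbf u\|^2\int_0^\infty e^{-2s/k}ds=\pi k\,\mathsf E\|P_k\mathbf u\|^2 .
$$

Hence $\mathsf E\|P_k\mathbf u\|^2\ge\delta k/C$, with a fixed constant. Since $\delta=(\eta/\epsilon_\psi)^{1/2}$, this is the required contradiction, and the first bound in Eq. (7) is proved.

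*The flux.* Apply that bound at $k=k_d/C$. The viscous dissipation in the modes $q\ge k_d/C^2$ is at least

$$
\nu\,(k_d/C^2)^{2h}\,\sqrt\eta\,k_d/C^2=C^{-4h-2}.
$$

By Eq. (3), $\Pi(k)$ is at least the power dissipated above $k$ minus the power injected above $k$. The injected power tends to zero as $k\to\infty$, independently of $\nu$ and $\eta$. Enlarging $C$ gives the second bound in Eq. (7). ∎

## IV. Conclusion

We have proved that the concentration in a randomly forced symmetric binary fluid scales simply, with $\zeta_p^\psi=p$. For ordinary dissipation, the snapshot result covers every order measured in Ref. [7], at all values of the viscosity and the diffusivity. The gradient has the same exponents at low orders, so fluid-like multiscaling of $\mathbf b$ cannot be an asymptotic property of the NESS. Both laws are due to a condensate. For high-order dissipation and large Schmidt number, we have also proved that this condensate drives an energy cascade in every NESS. In that regime our exponents hold throughout an inertial range.

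The condensate forms slowly, which matters for numerical tests. For $h=1$, Eqs. (8) and (10) give $\langle\psi^2\rangle\ge B^2/k_*^2$ in the NESS. Starting from $\psi=0$, the variance is at most $2\epsilon_\psi t$. A simulation must therefore run for a time of at least $1/(2\eta k_*^2)$ before it can be stationary. Equation (6) offers a test of stationarity with no adjustable parameter.

Several questions remain open. We have not determined the velocity exponents. For $h=1$, we have not determined the ensemble exponents of $\psi$ for $p\ge4$, or those of $\mathbf b$ for $p>2$. We have not computed $h_0$, and our proof of the cascade does not extend to ordinary dissipation or to Schmidt numbers of order one.

## References

1. U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).
2. G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).
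3. A. Boritchev and S. Kuksin, *One-Dimensional Turbulence and the Stochastic Burgers Equation* (AMS, 2021).
4. R. Ruiz and D. R. Nelson, Phys. Rev. A **23**, 3224 (1981).
5. A. Celani, M. Cencini, A. Mazzino and M. Vergassola, Phys. Rev. Lett. **89**, 234502 (2002).
6. A. Basu, J. Stat. Mech. L09001 (2005).
7. S. S. Ray and A. Basu, *Universality of scaling and multiscaling in turbulent symmetric binary fluids*, arXiv:1012.4386.
8. N. Pan and S. Banerjee, Phys. Rev. E **106**, 025104 (2022); *Exact scaling laws in isotropic binary fluid turbulence*, arXiv:2603.12143.
9. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).
10. F. Flandoli and D. Gatarek, Probab. Theory Relat. Fields **102**, 367 (1995).
11. R. Fjørtoft, Tellus **5**, 225 (1953).
12. S. Kuksin, J. Stat. Phys. **115**, 469 (2004); Commun. Math. Phys. **284**, 407 (2008).
13. K. Abe, I.-J. Jeong, F. Pasqualotto and N. Sato, *MHS equilibria in the non-resistive limit to the randomly forced resistive magnetic relaxation equations*, arXiv:2506.08394.
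14. J. P. Goedbloed, Phys. Fluids **18**, 1258 (1975); J. Heyvaerts and E. R. Priest, Astron. Astrophys. **117**, 220 (1983).
15. P. Constantin, A. Kiselev, L. Ryzhik and A. Zlatoš, Ann. Math. **168**, 643 (2008); J. Bedrossian, M. Coti Zelati and N. Glatt-Holtz, Commun. Math. Phys. **348**, 101 (2016).
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
17. A. Melin and J. Sjöstrand, in *Fourier Integral Operators and Partial Differential Equations*, Lecture Notes in Mathematics **459** (Springer, 1975).
18. J. M. Cook, J. Math. and Phys. **36**, 82 (1957).
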